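\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
{\theorembodyfont{\rmfamily}\newtheorem{rmk}[thm]{Remark}}

\newcommand{\qed}{\hfill \mbox{\raggedright \rule{.07in}{.1in}}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf
Proof}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\bf Proof of
#1}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}

\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\tL}{\widetilde L}
\newcommand{\eps}{\epsilon}
\newcommand{\Leb}{\operatorname{Leb}}

\title{The H\"older threshold for spectral gaps in continuous time dynamical systems}
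\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how smooth a function space can be if the transfer operators of a semiflow with Lipschitz orbits have a spectral gap on it. If the space is contained in $C^{1/2}$, then it consists of constants. In contrast, for each $\eta<\frac12$ there is a nontrivial Lipschitz semiflow on a compact metric space with a spectral gap on the whole of $C^\eta$. The critical modulus of continuity is $\sqrt{h\log\log(1/h)}$. For semiflows with finite entropy or countably many branches, uniform continuity already rules out a gap.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The transfer operator of a mixing uniformly expanding map has a spectral gap on H\"older functions. This fact and its extensions underlie much of the statistical theory of hyperbolic maps~\cite{Bowen75,Young98}. In continuous time, rates of mixing are usually extracted from Laplace transforms instead~\cite{Dolgopyat98,Liverani04,Pollicott85}, and the spectral gaps found by Tsujii~\cite{Tsujii08,Tsujii10} are on anisotropic spaces.

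Melbourne, Paviato and Terhesiu~\cite{MPT} discovered a general obstruction. Let $F_t$ be a measure-preserving semiflow with Lipschitz orbits and transfer operators $L_t$. They proved that if $v$ is bounded and $\int_0^\infty\|L_tv\|_\eta\,dt<\infty$ for some H\"older exponent $\eta\in(\frac12,1)$, then $v_t=\int_0^tv\circ F_r\,dr$ is a coboundary $\chi\circ F_t-\chi$ with $\chi\in C^\eta$. In their subsequent work on expanding semiflows, they suggest that an obstruction is likely to be present for every $\eta$, see~\cite[Remark~2.3]{MPT2}. We know of no later improvement of~\cite{MPT}. In this paper we treat all exponents. The obstruction does extend to every $\eta>0$ for semiflows with finite entropy or countably many branches, while in general it holds precisely for $\eta\ge\frac12$.

Our setting is that of~\cite{MPT}. We are given a semiflow $F_t$ on a bounded metric space $(\Lambda,d)$, preserving a probability measure $\mu$ on the Borel $\sigma$-algebra $\cB$. There is a constant $K$ such that for a.e.\ $x$,
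\begin{equation}\label{eq:lip}
d(F_sx,F_tx)\le K|s-t|\quad\text{for all $s,t\ge0$.}
\end{equation}
(For constants depending on $x$, see Remark~\ref{rmk:lip}.) The transfer operators are defined by $\int L_tv\,\psi\,d\mu=\int v\,\psi\circ F_t\,d\mu$ for $v\in L^1$, $\psi\in L^\infty$. We write $|\cdot|_p$ for the $L^p$ norm. For a modulus of continuity $\omega$, the space $C^\omega(\Lambda)$ has norm $\|v\|_\omega=|v|_\infty+[v]_\omega$, where $[v]_\omega=\sup_{x\ne y}|v(x)-v(y)|/\omega(d(x,y))$. When $\omega(h)=h^\eta$ we write $C^\eta$, $\|\cdot\|_\eta$ and $[\,\cdot\,]_\eta$. A special role is played by the increasing concave modulus
\[
\omega_*(h)=\big(h\log\log(h^{-1}+e^e)\big)^{1/2}.
\]
We say that $F_1$ has {\em countably many branches} if $\cB$ is generated mod~$0$ by $F_1^{-1}\cB$ together with a countable measurable partition. By the Lusin--Novikov theorem~\cite[Theorem~18.10]{Kechris}, this includes all countable-to-one Borel maps of standard Borel spaces.

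\begin{thm}\label{thm:rigid}
Let $v\in L^\infty(\Lambda)$. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] For each $t>0$, $L_tv$ has a modulus of continuity that is $o(\omega_*(h))$ as $h\to0$. (For example, $L_tv\in C^{1/2}(\Lambda)$ for each $t>0$.)
\item[(b)] For each $t>0$, $L_tv$ is uniformly continuous, and $F_1$ has finite entropy or countably many branches.
\end{itemize}
Then $v=(L_tv)\circ F_t$ a.e.\ for all $t\ge0$. In particular, $|L_tv|_1=|v|_1$ for all $t$, and if $L_tv\to0$ in $L^1$ then $v=0$.
\end{thm}

No bound on the norms of $L_tv$ is assumed here. Note also that the coboundaries allowed in~\cite{MPT} do not occur: the only observable satisfying the hypotheses there is $v=0$.

We say that $L_t$ has a {\em spectral gap} on a Banach space $X$, continuously embedded in $L^1$ and containing the constants, if $L_tX\subset X$ and there exist $C,a>0$ such that $\|L_tv-\int v\,d\mu\|_X\le Ce^{-at}\|v\|_X$ for all $v\in X$, $t\ge0$. By Theorem~\ref{thm:rigid}(a), such a space consists of constants if it is contained in $C^{1/2}(\Lambda)$. By part~(b), the same is true for any space of bounded uniformly continuous functions when $F_1$ has finite entropy or countably many branches. This covers suspensions over Gibbs--Markov maps as in~\cite{MPT2}. It also covers the case where $F_1$ is Lipschitz and $\Lambda$ is compact with finite box dimension, since the entropy is then finite~\cite[Theorem~3.2.9]{KH}.

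The next two results show that Theorem~\ref{thm:rigid} is sharp. By a {\em compact Lipschitz semiflow} we mean one for which $\Lambda$ is compact and is not a single point, $\mu$ has full support, and
\[
d(F_sx,F_ty)\le|s-t|+e^td(x,y)\quad\text{for all $x,y\in\Lambda$, $s,t\ge0$.}
\]

\begin{thm}\label{thm:gap}
For every $\eta_0\in(0,\frac12)$, there is a compact Lipschitz semiflow such that $L_t$ has a spectral gap on $C^\eta(\Lambda)$ for all $\eta\in(0,\eta_0]$.
\end{thm}

\begin{thm}\label{thm:mod}
There exist a compact Lipschitz semiflow and $v\in C^{\omega_*}(\Lambda)$ such that $\sup_{t\ge0}\|L_tv\|_{\omega_*}<\infty$ and $L_tv=0$ for $t\ge1$, while $|v_t|_2\to\infty$ as $t\to\infty$.
\end{thm}

Thus {\em a nontrivial semiflow with Lipschitz orbits can have a spectral gap on $C^\eta(\Lambda)$ if and only if $\eta<\frac12$.} Moreover, if $o(\omega_*)$ is relaxed to $O(\omega_*)$ in Theorem~\ref{thm:rigid}(a), then even the coboundary conclusion of~\cite{MPT} fails. Both examples have infinite entropy and infinite box dimension, as they must by Theorem~\ref{thm:rigid}(b). The example in Theorem~\ref{thm:gap} depends on $\eta_0$; we do not know whether one semiflow can serve for all $\eta<\frac12$.

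The idea of producing a martingale that is too regular to be nonconstant comes from~\cite{MPT}, where the martingale is that of Gordin~\cite{Gordin69}. The modulus $\omega_*$ corresponds to Taylor's exact variation of Brownian motion~\cite{Taylor72}, and attaining it by slowing a path down is a known device, see Holden and Yuan~\cite{HY}. The proof of Theorem~\ref{thm:gap} uses the crossing tree of Brownian motion, see~\cite{BP88,JR}, and classical coupling methods~\cite{Lindvall}.

Theorem~\ref{thm:rigid} is proved in Section~\ref{sec:rigid}. Section~\ref{sec:model} builds the compact spaces for both examples. Theorems~\ref{thm:gap} and~\ref{thm:mod} are proved in Sections~\ref{sec:gap} and~\ref{sec:mod}.

\section{Proof of Theorem~\ref{thm:rigid}}
\label{sec:rigid}

Write $U_tv=v\circ F_t$. Almost every orbit is continuous, and bounded continuous functions are dense in $L^2$. Hence the semigroup $U_t$ is strongly continuous on $L^2$, and so is its adjoint $L_t$. For $t\in[0,1]$, let $\cG_t$ be $F_{1-t}^{-1}\cB$ augmented by the null sets. Since $\E(\cdot|\cG_t)=U_{1-t}L_{1-t}$ is strongly continuous in $t$, this filtration is right-continuous.

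Given $v\in L^\infty$, we take a c\`adl\`ag version of the bounded martingale
\[
M(t)=\E(v|\cG_t)=U_{1-t}L_{1-t}v,\quad t\in[0,1],
\]
and set
\[
\Delta_t(h)=\sup_{0\le r\le h}|U_rL_{1-t}v-L_{1-t}v|_\infty.
\]

\begin{prop}\label{prop:path}
Almost surely, $|M(t)-M(s)|\le2\Delta_t(t-s)$ for all $0\le s<t<1$.
\end{prop}

\begin{proof}
First fix $s<t$. The function $Y=U_{1-s}L_{1-t}v$ is $\cG_s$-measurable and $|M(t)-Y|_\infty\le\Delta_t(t-s)$. Conditioning on $\cG_s$ gives $|M(s)-Y|_\infty\le\Delta_t(t-s)$. So the inequality holds a.s.\ for each fixed pair $s,t$.

For rational $s$ and $q$, let $E_{s,q}=\{t\in(s,1):2\Delta_t(t-s)\le q\}$. Let $E'_{s,q}$ consist of a countable dense subset of $E_{s,q}$ together with the countably many points of $E_{s,q}$ that are isolated from the right. Outside a single null set, $|M(t)-M(s)|\le q$ for all rational $s,q$ and all $t\in E'_{s,q}$. By right-continuity of $M$, this extends to all $t\in E_{s,q}$. Hence the required inequality holds for all rational $s$ and all $t\in(s,1)$. It follows for all $s$, since $M$ is right-continuous and $\Delta_t$ is nondecreasing.
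\end{proof}

\begin{prop}\label{prop:mart}
A bounded continuous martingale $N(t)$, $t\in[0,1]$, is a.s.\ constant in $t$ in each of the following cases.
\begin{itemize}
\item[(i)] Almost surely, $|N(t)-N(t-h)|=o(\omega_*(h))$ as $h\to0^+$ for every $t\in(0,1)$.
\item[(ii)] The law of $N$ on $C[0,1]$ is purely atomic.
\end{itemize}
\end{prop}

\begin{proof}
By the Dambis--Dubins--Schwarz theorem~\cite[Theorem~V.1.7]{RY}, on an extension of the probability space there is a Brownian motion $B$ with $N(t)-N(0)=B([N](t))$, where $[N]$ is the quadratic variation. It suffices to show that $[N](1)=0$ a.s.

\vspace{1ex}
\noindent(i) By the law of the iterated logarithm and Fubini's theorem, almost surely
\begin{equation}\label{eq:lil}
\limsup_{h\to0^+}|B(u)-B(u-h)|/\omega_*(h)=\sqrt2\quad\text{for Lebesgue-a.e.\ $u>0$.}
\end{equation}
Consider a sample point where this and the hypothesis hold, and suppose that $q=[N](1)>0$. The function $\tau(u)=\inf\{t:[N](t)\ge u\}$ is increasing from $(0,q)$ to $(0,1)$, so it has a finite derivative a.e. Choose a point $u$ of differentiability at which~\eqref{eq:lil} holds. Then $\tau(u)-\tau(u-h)=O(h)$, and so
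\[
|B(u)-B(u-h)|=|N(\tau(u))-N(\tau(u-h))|=o(\omega_*(h)).
\]
This is a contradiction.

\vspace{1ex}
\noindent(ii) Let $\gamma$ be an atom. Since $[N](1)$ is a limit in probability of sums of squared increments, it is a.s.\ equal to a constant $q$ on the event $\{N=\gamma\}$. Then $B(q)=\gamma(1)-\gamma(0)$ with positive probability, which forces $q=0$.
\end{proof}

\begin{pfof}{Theorem~\ref{thm:rigid}}
In both cases, \eqref{eq:lip} implies that $\Delta_t(h)\to0$ as $h\to0$ for each $t<1$. By Proposition~\ref{prop:path}, $M$ is continuous on $[0,1)$. It is a.s.\ continuous at $1$ as well, being continuous in $L^2$. We claim that $M$ is constant.

In case~(a), $\Delta_t(h)=o(\omega_*(h))$ for each $t<1$. The claim follows from Propositions~\ref{prop:path} and~\ref{prop:mart}(i).

In case~(b), let $Q_x$ be a regular conditional distribution of the path $M\in C[0,1]$ given $\cG_0$. For a.e.\ $x$, the coordinate process is a bounded martingale under $Q_x$, since this property is expressed by countably many identities. By Proposition~\ref{prop:mart}(ii), it is enough to show that $Q_x$ is purely atomic for a.e.\ $x$.

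Suppose that $F_1$ has countably many branches. On each partition element $A$, the path $M$ agrees a.e.\ with a $\cG_0$-measurable random path $M_A$. So $Q_x$ is carried by the countable set of paths $M_A(x)$.

Suppose instead that $h_\mu(F_1)<\infty$. Every finite partition $\alpha$ of $\Lambda$ satisfies
\[
H(\alpha|F_1^{-1}\cB)\le H\big(\alpha\,\big|\,{\textstyle\bigvee_{n\ge1}}F_1^{-n}\alpha\big)\le h_\mu(F_1).
\]
Apply this to $\alpha=M^{-1}\alpha_n$, where $\alpha_n$ is a refining sequence of finite Borel partitions of $C[0,1]$ that separates points. By monotone convergence,
\[
\iint-\log Q_x(\{\gamma\})\,dQ_x(\gamma)\,d\mu(x)\le h_\mu(F_1)<\infty.
\]
Again $Q_x$ is purely atomic for a.e.\ $x$, and the claim is proved.

The claim gives $v=U_1L_1v$. Each $L_nv$ satisfies the same hypotheses as $v$, so inductively $v=U_nL_nv$ for all $n$. Hence $v$ is $F_t^{-1}\cB$-measurable mod~$0$ for every $t$, that is, $v=U_tL_tv$.
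\end{pfof}

\begin{rmk}\label{rmk:lip}
Suppose only that a.e.\ orbit is locally Lipschitz, with constants depending on the orbit. The hypothesis of~\cite{MPT} still forces $v=0$, even with $\eta=\frac12$. Indeed, let $\chi_t=\int_t^\infty L_rv\,dr=L_t\chi_0$. Then $\sup_t\|\chi_t\|_{1/2}<\infty$ and $|\chi_t-\chi_s|_\infty\le|t-s||v|_\infty$. So the martingale $\chi_{1-t}\circ F_{1-t}$ has a version with $C^{1/2}$ paths, and it is constant by Proposition~\ref{prop:mart}(i). Iterating, $\chi_0=\chi_n\circ F_n\to0$. Hence $\chi_t=0$ for all $t$, and differentiating in $L^2$ at $t=0$ gives $v=0$.
\end{rmk}

\section{Compact models}
\label{sec:model}

Let $\theta_t$ be a measure-preserving semiflow on a probability space $(\Omega,\cF,\PP)$, with transfer operators $\tL_t$. Let $\Gamma$ be a countable totally bounded subset of $L^\infty(\Omega)$, containing a nonconstant function, such that
\begin{equation}\label{eq:Gamma}
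|g\circ\theta_t-g|_\infty\le t\quad\text{for all $g\in\Gamma$, $t\ge0$.}
\end{equation}
Fix a version of each $g$, and define the pseudometric
\[
D(x,y)=\sup_{g\in\Gamma}\ \sup_{u\in\Q,\,u\ge0}e^{-u}|g(\theta_ux)-g(\theta_uy)|.
\]

\begin{prop}\label{prop:model}
(i) There exist a compact Lipschitz semiflow $(\Lambda,d,\mu,F_t)$ and a measurable map $\pi$ from a full measure subset of $\Omega$ to $\Lambda$, such that $\mu=\pi_*\PP$, $d(\pi x,\pi y)=D(x,y)$, and $\pi\circ\theta_t=F_t\circ\pi$ a.e.\ for each $t$.

\vspace{1ex}
\noindent(ii) Let $\omega$ be a continuous modulus. If $|\psi(x)-\psi(y)|\le A\omega(D(x,y))$ for all $x,y$ in a set of full measure, then $\psi=\bar\psi\circ\pi$ a.e., where $[\bar\psi]_\omega\le A$. If also $\psi=\tL_t(v\circ\pi)$ for some $v\in L^\infty(\Lambda)$, then $\bar\psi=L_tv$.
\end{prop}

\begin{proof}
(i) Let $R=\sup_{g\in\Gamma}|g|_\infty$. Let $\Lambda_0$ be the set of functions $f:\Gamma\times[0,\infty)\to[-R,R]$ satisfying
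\[
|f(g,u)-f(g',u')|\le|g-g'|_\infty+|u-u'|,
\]
with metric $d(f,f')=\sup_{g,u}e^{-u}|f(g,u)-f'(g,u)|$. It is compact by the Arzel\`a--Ascoli theorem. The shift $(F_tf)(g,u)=f(g,u+t)$ satisfies $d(F_sf,F_tf')\le|s-t|+e^td(f,f')$.

For a.e.\ $x$, the function $(g,u)\mapsto g(\theta_ux)$, $u\in\Q$, extends uniquely to an element $\pi x\in\Lambda_0$. By~\eqref{eq:Gamma}, $(\pi x)(g,u)=g(\theta_ux)$ a.e.\ for each real $u\ge0$. Hence $\pi\circ\theta_t=F_t\circ\pi$ a.e., and $\mu=\pi_*\PP$ is invariant. Take $\Lambda$ to be the support of $\mu$. It is forward invariant, and it is not a point because $\Gamma$ contains a nonconstant function.

\vspace{1ex}
\noindent(ii) The image under $\pi$ of a set of full measure is dense in $\Lambda$, so $\bar\psi$ is obtained by continuous extension. For $\phi\in L^\infty(\Lambda)$,
\[
\int\bar\psi\,\phi\,d\mu=\int\tL_t(v\circ\pi)\,\phi\circ\pi\,d\PP=\int v\,\phi\circ F_t\,d\mu.
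\]
Hence $\bar\psi=L_tv$.
\end{proof}

\section{Proof of Theorem~\ref{thm:gap}}
\label{sec:gap}

Choose $\beta\in(\eta_0,\frac12)$ and then $\lambda$ such that
\[
4<\lambda<2^{1/\beta}.
\]
Fix $\eta\in(0,\eta_0]$. Throughout this section, $C$ denotes positive constants depending only on $\lambda,\beta,\eta$. The construction itself depends only on $\lambda$.

We run a Brownian motion with a pause of length $\lambda^{-k}$ before each crossing of size $2^{-k}$. The inequality $\lambda>4$ makes the total time finite. The inequality $\lambda^\beta<2$ will show that the outcome of a small crossing has only a small influence on the future.

\subsection{The semiflow}

Let $B$ be a standard Brownian motion. For $k\ge0$, set $S^k_0=0$ and
\[
S^k_{n+1}=\inf\{t>S^k_n:|B(t)-B(S^k_n)|=2^{-k}\}.
\]
The intervals $[S^k_n,S^k_{n+1})$ are the {\em crossings of level $k$}. Each has a {\em sign}, that of the increment of $B$. A crossing of level $k$ is a union of crossings of level $k+1$, its {\em children}. Their signs are the steps of a simple random walk started at $0$ and stopped on reaching $\pm2$. The number $Z$ of children satisfies $Z\ge2$, $\E Z=4$ and $\E Z^2<\infty$.

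We label crossings by words in the letters $-1,0,1$. Crossings of level $0$ have the empty label. A child of a crossing labelled $w$ has label $wi$, where $i$ is the position of the walk just before the corresponding step.

On a new time axis, assign to each crossing of level $k$ a half-open interval, its {\em block}. This consists of a {\em pause} of length $\lambda^{-k}$, followed by the blocks of its children in order. Its length is the sum of the lengths of the pauses of the crossing and all its descendants. The block and the pause inherit the level and label of the crossing, and the block inherits its sign. A block of level $0$ has length
\[
T=\sum_{k\ge0}\lambda^{-k}Z_k,
\]
where $Z_k$ is the number of its descendants of level $k$. By scaling, the length of a block of level $k$ is distributed as $\lambda^{-k}T$. By the symmetry $B\mapsto-B$, the length of a block is independent of its sign.

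\begin{prop}\label{prop:T}
$\E T^2<\infty$, and $T$ has a density $p$ with bounded derivative and integrable Fourier transform.
\end{prop}

\begin{proof}
The sequence $Z_k$ is a Galton--Watson process with offspring variable $Z$, so $(\E Z_k^2)^{1/2}\le C4^k$. As $\lambda>4$, we obtain $\E T^2<\infty$.

In distribution, $T=1+\lambda^{-1}(T_1+\dots+T_Z)$, where the $T_i$ are copies of $T$, independent of each other and of $Z$. In particular $T$ is not constant, and $\phi(z)=\E e^{izT}$ satisfies $|\phi(z)|\le|\phi(z/\lambda)|^2$. For small $z_0>0$ we have $q=\max_{z_0\le|z|\le\lambda z_0}|\phi(z)|<1$. Then $|\phi(z)|\le q^{2^n}$ for $\lambda^nz_0\le|z|\le\lambda^{n+1}z_0$. So $(1+|z|)\phi(z)$ is integrable, and Fourier inversion completes the proof.
\end{proof}

Almost every time $t$ lies in a pause, and we let $\xi(t)$ be the label of that pause. Any other time lies in blocks of all levels, and we let $\xi(t)$ be the infinite word determined by their labels. The process $\xi$ is a concatenation of independent, identically distributed blocks of level $0$. We pass to its stationary version $\xi(t)$, $t\in\R$, in the usual way: take a two-sided sequence of blocks, bias one block by its length, and place the origin uniformly in it.

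Let $(\Omega,\PP)$ be the space of {\em histories} $x=\xi|_{(-\infty,0]}$, with the measure-preserving semiflow $(\theta_tx)(u)=x(u-t)$. Call a history {\em typical} if time $0$ lies in a pause; a.e.\ history is typical.

Everything up to the end of a pause is determined by $B$ up to the start of the corresponding crossing, which is a stopping time. Apply the strong Markov property at this time, and sum over the crossings in the block containing the origin. This gives the conditional law $\PP_x$ of the future $\xi|_{[0,\infty)}$ given a typical history $x$. Namely, the current pause is completed, and the construction then continues with independent randomness, the walks of the ancestors resuming from the positions recorded in the current label. Writing $x_t(u)=\xi(t+u)$, $u\le0$, for the history at time $t$, we have $\theta_tx_t=x$ and
\begin{equation}\label{eq:markov}
(\tL_t\psi)(x)=\E_x\,\psi(x_t).
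\end{equation}

If time $0$ lies in a block of level $k$, ending at time $r$, then uniformly in typical $x$,
\begin{equation}\label{eq:rest}
\E_x\,r\le C\lambda^{-k}.
\end{equation}
Indeed, suppose that the current pause has level $m\ge k$. The rest of its own block has mean length at most $\lambda^{-m}\E T$. For $k<j\le m$, the current block of level $j-1$ has on average at most $4$ further children. By Wald's identity, these contribute at most $4\lambda^{-j}\E T$. Summing over $j$ gives~\eqref{eq:rest}.

For a word $w$ and $k\ge1$, let $w|_k$ be its first $k$ letters, or $w$ itself if it is shorter. Then $\xi|_k$ is a step function. Its maximal intervals of constancy, the {\em $k$-pieces}, are the blocks of level $k$ and the pauses of level less than $k$. Each $k$-piece begins with a pause of length at least $\lambda^{-k}$.

Let $\Gamma$ consist of the functions
\[
g_{k,w,h}(x)=\Leb\{u\in[-h,0]:x(u)|_k=w\},
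\]
where $k\ge1$, $w$ has at most $k$ letters, and $h\in\Q\cap[0,\lambda^{-k}]$. They satisfy~\eqref{eq:Gamma}, are bounded by $\lambda^{-k}$, and are $1$-Lipschitz in $h$. So $\Gamma$ is totally bounded, and Proposition~\ref{prop:model} provides a compact Lipschitz semiflow. Explicitly,
\begin{equation}\label{eq:D}
D(x,y)=\sup e^{r}\Big|\int_{r-h}^r\big(1_{\{x(u)|_k=w\}}-1_{\{y(u)|_k=w\}}\big)\,du\Big|\le1,
\end{equation}
where the supremum is over all $k$, $w$, $r\le0$ and $0\le h\le\lambda^{-k}$.

\subsection{Couplings}

A {\em string} is a measurable word-valued function $b$ on an interval $[0,|b|)$. We write $bc$ for concatenation. Any segment of $\xi$ is regarded as a string. Define the pseudometric
\[
\rho(b,b')=\sup_{A,t}|\ell_A^b(t)-\ell_A^{b'}(t)|,\qquad
\ell_A^b(t)=\Leb\{u\in[0,|b|):u<t,\ b(u)\in A\}.
\]
Here $t\in\R$, and $A$ ranges over the sets of the form $\{w:w|_k\in A'\}$. The functions $\ell^b_A$ are $1$-Lipschitz, and $\ell_A^{bc}(t)=\ell_A^b(t)+\ell_A^c(t-|b|)$. Hence for finite $b,b'$,
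\begin{gather}
\big||b|-|b'|\big|\le\rho(b,b')\le\max\{|b|,|b'|\},\label{eq:rho1}\\
\rho(bc,b'c')\le2\rho(b,b')+\rho(c,c').\label{eq:rho2}
\end{gather}
In particular, $\rho(bc,c)\le2|b|$.

Let $x,y$ be typical histories. A {\em pairing} for $x,y$ is a pair $(b,b')$ of random finite strings with the following property: if $\zeta$ is an infinite concatenation of independent blocks of level $0$, independent of $(b,b')$, then $b\zeta$ has law $\PP_x$ and $b'\zeta$ has law $\PP_y$. Thus a pairing defines a coupling of $x_t$ and $y_t$. We write
\[
s=|b|-|b'|,\qquad\tau=\max\{|b|,|b'|\},\qquad\rho=\rho(b,b'),
\]
so that $|s|\le\rho\le\tau$. Pairings can be extended. If, conditionally on $(b,b')$, each of $c$ and $c'$ is a concatenation of $n$ independent blocks of level $0$, then $(bc,b'c')$ is again a pairing.

\begin{prop}\label{prop:dist}
For any pairing and any $t\ge0$,
\[
D(x_t,y_t)\le|s|+\min\{1,e^{\tau+1-t}\}\,(D(x,y)+4\rho).
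\]
\end{prop}

\begin{proof}
By~\eqref{eq:D}, we must compare occupation times of the two trajectories in a window $I=[r-h,r]$ with $r\le t$, $h\le\lambda^{-k}$, using the weight $e^{r-t}\le1$. If $I\subset[\tau,\infty)$, then on $I$ both trajectories are translates of $\zeta$, and the difference is at most $|s|$. If $r\le0$, the weighted difference is at most $e^{-t}D(x,y)$. In the remaining case, $0<r\le\tau+1$. Then $I\cap(-\infty,0]$ contributes at most $D(x,y)$, and $I\cap[0,\infty)$ contributes at most $2\rho(b\zeta,b'\zeta)\le4\rho$.
\end{proof}

Every block or pause is contained in a block of level $0$. We define its {\em horizon} to be the end of the {\em next} block of level $0$. Let $\nu_w^\pm$ be the law of the string that runs from the end of a block with label $w$ and sign $\pm$ to its horizon.

\begin{prop}\label{prop:sign}
If $w$ has $k$ letters, then any two mixtures of $\nu_w^+$ and $\nu_w^-$ have a coupling $(c,c')$ with $\E\rho(c,c')^\beta\le C\lambda^{-k\beta}$.
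\end{prop}

\begin{proof}
It suffices to couple $\nu_w^+$ with $\nu_w^-$. We do this inductively, with $\E\rho(c,c')^\beta\le a_k$. For the empty word the two laws agree, so $a_0=0$.

Let $w=w'i$. A string with law $\nu_w^\pm$ has the form $bf$, where $b$ is the rest of the parent block. Here $\E|b|\le4\lambda^{-k}\E T$. Given $b$ and the sign $\sigma$ of the parent, $f$ has law $\nu_{w'}^\sigma$. The walk of the parent resumes from $i\pm1$, so $\sigma=+$ with probability $(2+i\pm1)/4$.

These two probabilities differ by $\frac12$. Hence we can couple $(b,\sigma)$ and $(b',\sigma')$ so that $\sigma=\sigma'$ with probability $\frac12$. On this event take $f=f'$, and otherwise use the coupling from the previous step. By~\eqref{eq:rho1} and~\eqref{eq:rho2},
\[
\E\rho(bf,b'f')^\beta\le\E(2|b|+2|b'|)^\beta+\tfrac12a_{k-1}\le C\lambda^{-k\beta}+\tfrac12a_{k-1}.
\]
Define $a_k$ to be the right-hand side. Then $a_k\le C\lambda^{-k\beta}\sum_{j\ge0}(\lambda^\beta/2)^j$, and the series converges.
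\end{proof}

\begin{prop}\label{prop:pair}
Let $\delta\in(0,1]$. Any typical histories $x,y$ with $D(x,y)\le\delta$ have a pairing with $\E\rho^\beta\le C\delta^\beta$ and $\E\tau\le C$.
\end{prop}

\begin{proof}
Each of our strings will consist of the rest of the current block of level $0$ and at most one further such block. So $\E\tau\le C$ by~\eqref{eq:rest}. If $e^2\delta\ge\lambda^{-1}$, any such pairing will do. Otherwise, choose $k\ge1$ with
\[
e^2\delta<\lambda^{-k}\le\lambda e^2\delta.
\]
The interval $(-\lambda^{-k},0]$ meets at most two $k$-pieces of $x$. So it has a subinterval of length $\frac12\lambda^{-k}$ on which $x|_k$ takes a constant value $w$. Since $\frac12e^{-1}\lambda^{-k}>\delta$, it follows from~\eqref{eq:D} that $y(u)|_k=w$ at some point $u$ of this subinterval.

For the trajectory with history $x$, let $J$ be the $k$-piece containing $u$, and let $r>-\lambda^{-k}$ be its right endpoint. Let $b$ and $c$ be the strings that run to the horizon of $J$ from times $0$ and $r$ respectively. Define $J',r',b',c'$ similarly for $y$. The history $x$ determines whether the horizon is the end of the current block of level $0$ or of the next one, and likewise for $y$. So any coupling of $b$ and $b'$ is a pairing.

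If $r\le0$, then time $0$ still lies in the pause that follows $J$. The label of this pause is determined by $w$ and, when $J$ is a block, the sign of $J$. So in this case the history gives no information about $c$ beyond $w$ and that sign. There are now two cases.

Suppose that $w$ has $k$ letters, so that $J$ and $J'$ are blocks. Then the laws of $c$ and $c'$ are mixtures of $\nu_w^\pm$. Couple them by Proposition~\ref{prop:sign}, and then sample $(r,b)$ given $c$ and $(r',b')$ given $c'$. One of $b,c$ is a terminal segment of the other, so $\rho(b,c)\le2|r|$. Similarly $\rho(b',c')\le2|r'|$. By~\eqref{eq:rest}, $\E|r|+\E|r'|\le C\lambda^{-k}$. Hence $\E\rho(b,b')^\beta\le C\lambda^{-k\beta}\le C\delta^\beta$.

Suppose that $w$ has fewer than $k$ letters. Then $J$ and $J'$ are pauses of equal length, at most $1$, and their positions are determined by $x$ and $y$. The strings $c$ and $c'$ have the same law, and we take $c=c'$. Now $b$ and $b'$ are terminal segments of one string, so $\rho(b,b')\le2|r-r'|$. It remains to check that $|r-r'|\le\lambda^{-k}$.

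Let $l,l'\in[-2,u]$ be the left endpoints of $J,J'$, and suppose that $l'-l=r'-r>\lambda^{-k}$. Throughout $[l'-\lambda^{-k},l')$ we then have $x|_k=w$ and $y|_k\ne w$. This gives $D(x,y)\ge e^{-2}\lambda^{-k}>\delta$, a contradiction. The case $r-r'>\lambda^{-k}$ is symmetric.
\end{proof}

The next result removes most of a small time lag $s$.

\begin{prop}\label{prop:sync}
Let $0<|s|\le\eps\le1$. There is a coupling $(c,c')$ of two blocks of level $0$, depending measurably on $s$, such that
\[
\E\rho(c,c')\le C|s|/\eps,\qquad\E\big|s+|c|-|c'|\big|^\eta\le C\eps^{\frac12-\eta}|s|^\eta.
\]
\end{prop}

\begin{proof}
Choose $j\ge0$ so that $h=\lambda^js$ satisfies $\eps/\lambda<|h|\le\eps$. Let $T,T'$ have density $p$, with $T+h$ and $T'$ maximally coupled. By Proposition~\ref{prop:T}, for any $R\ge1$,
\begin{align*}
\E|T+h-T'|^\eta&\le\E\big((|T+h|^\eta+|T'|^\eta)1_{\{T+h\ne T'\}}\big)\\
&=\int|z|^\eta|p(z-h)-p(z)|\,dz\le C(R^{1+\eta}|h|+R^{\eta-2}).
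\end{align*}
With $R=|h|^{-1/3}$, this is at most $C|h|^{(2-\eta)/3}\le C|h|^{1/2}$.

Consider the first block of level $j$ inside a block of level $0$. What precedes it is deterministic. What follows depends on it only through its sign, and the sign is independent of its length. So we can arrange that $c$ and $c'$ are identical apart from these blocks of level $j$, which have the same sign and have lengths $\lambda^{-j}T$ and $\lambda^{-j}T'$. By~\eqref{eq:rho1} and~\eqref{eq:rho2}, $\E\rho(c,c')\le4\lambda^{-j}\E T\le C|s|/\eps$. Also $s+|c|-|c'|=\lambda^{-j}(T+h-T')$, and $\lambda^{-j\eta}|h|^{1/2}=|s|^\eta|h|^{\frac12-\eta}$. The result follows.
\end{proof}

\subsection{Contraction}

For typical $x,y$, let $W_t(x,y)$ be the infimum of $\E D(x_t,y_t)^\eta$ over all pairings.

\begin{prop}\label{prop:contract}
There exists $t_0>0$ such that for all typical $x,y$,

\vspace{1ex}
\noindent(i) $W_t(x,y)\le CD(x,y)^\eta$ for all $t\ge0$;

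\vspace{1ex}
\noindent(ii) $W_{t_0}(x,y)\le\frac12D(x,y)^\eta$.
\end{prop}

\begin{proof}
Let $\delta=D(x,y)$, and take the pairing $(b,b')$ from Proposition~\ref{prop:pair}. (If $D(x,y)=0$, take $\delta>0$ and let $\delta\to0$.) By Proposition~\ref{prop:dist}, $D(x_t,y_t)\le\delta+5\rho$, and~(i) follows. We prove~(ii) separately for small and large $\delta$.

\vspace{1ex}
\noindent{\em Small distances.} Let $\eps\in(0,1)$. Extend the pairing by one block on each side. Use Proposition~\ref{prop:sync} if $0<|s|\le\eps$, and identical blocks otherwise. Denote the quantities associated with the new pairing by $\hat s,\hat\tau,\hat\rho$. Then $\E\hat\tau\le C$. Using $|s|\le\rho$, \eqref{eq:rho2} and Jensen's inequality, we obtain $\E\hat\rho^\beta\le C\eps^{-\beta}\delta^\beta$ and
\[
\E|\hat s|^\eta\le C\eps^{\frac12-\eta}\,\E|s|^\eta+\E\big(|s|^\eta1_{\{|s|>\eps\}}\big)
\le C\big(\eps^{\frac12-\eta}+(\delta/\eps)^{\beta-\eta}\big)\delta^\eta.
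\]
Let $m=\min\{1,e^{\hat\tau+1-t}\}$ and $q=\eta\beta/(\beta-\eta)$. By Markov's inequality, $\E m^q\le e^{q(1-t/2)}+C/t$. By H\"older's inequality,
\[
\E\big(m^\eta(\delta+4\hat\rho)^\eta\big)\le(\E m^q)^{1-\eta/\beta}\big(\E(\delta+4\hat\rho)^\beta\big)^{\eta/\beta}\le\kappa(t)\,\eps^{-\eta}\delta^\eta,
\]
where $\kappa(t)\to0$ as $t\to\infty$, and $\kappa$ does not depend on $x,y,\eps$. Hence, by Proposition~\ref{prop:dist},
\[
W_t(x,y)\le\big(C\eps^{\frac12-\eta}+C(\delta/\eps)^{\beta-\eta}+\kappa(t)\eps^{-\eta}\big)\delta^\eta.
\]
Choose $\eps$ small, then $\delta_0$ small, then $t_1$ large. We obtain $W_t(x,y)\le\frac12\delta^\eta$ whenever $\delta\le\delta_0$ and $t\ge t_1$.

\vspace{1ex}
\noindent{\em Large distances.} It now suffices to show that $\sup_{x,y}W_t(x,y)\to0$ as $t\to\infty$, since we can then choose $t_0\ge t_1$ with $W_{t_0}\le\frac12\delta_0^\eta$.

Let $p_n$ be the $n$-fold convolution of $p$. By Proposition~\ref{prop:T}, the local limit theorem for densities~\cite[Section~XV.5]{Feller} and Scheff\'e's lemma, the standardised densities converge in $L^1$ to the normal density. Consequently, for each $R$,
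\[
\sup_{|s|\le R}\int|p_n(z-s)-p_n(z)|\,dz\to0\quad\text{as $n\to\infty$.}
\]
Let $\gamma>0$. Extend $(b,b')$ by strings $c,c'$ of $n$ blocks each, with $s+|c|$ and $|c'|$ maximally coupled given $(b,b')$. Since $\E|s|\le C$, we can choose $n$ independently of $x,y$ so that the new pairing has $\hat s=0$ with probability at least $1-\gamma$. Also $\E\hat\tau\le Cn$. If $\hat s=0$ and $\hat\tau\le t/2$, then Proposition~\ref{prop:dist} gives $D(x_t,y_t)\le e^{1-t/2}(1+2t)$. In all cases $D\le1$. Therefore
\[
W_t(x,y)\le\gamma+Cn/t+\big(e^{1-t/2}(1+2t)\big)^\eta.
\]
Let $t\to\infty$ and then $\gamma\to0$.
\end{proof}

\begin{pfof}{Theorem~\ref{thm:gap}}
Let $v\in C^\eta(\Lambda)$ and $t\ge0$. By stationarity, for a.e.\ $x$ the history $x_t$ lies $\PP_x$-a.s.\ in the domain of $\pi$. So by~\eqref{eq:markov}, $\psi=\tL_t(v\circ\pi)$ satisfies
\[
|\psi(x)-\psi(y)|\le[v]_\eta W_t(x,y)
\]
for $x,y$ in a set of full measure. By Propositions~\ref{prop:model}(ii) and~\ref{prop:contract}, $L_tv\in C^\eta(\Lambda)$, with $[L_tv]_\eta\le C[v]_\eta$ and $[L_{t_0}v]_\eta\le\frac12[v]_\eta$. The semigroup property gives $[L_tv]_\eta\le C2^{-t/t_0}[v]_\eta$. Finally, $\int L_tv\,d\mu=\int v\,d\mu$ and $\Lambda$ has diameter at most $1$. Hence $|L_tv-\int v\,d\mu|_\infty\le[L_tv]_\eta$, and the proof is complete.
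\end{pfof}

\section{Proof of Theorem~\ref{thm:mod}}
\label{sec:mod}

Let $B$ be a Brownian motion on $[0,1]$ with its own filtration. In this section, $C$ denotes absolute constants.

\begin{prop}\label{prop:slow}
There is a predictable process $H$ with $0\le H\le1$ and $\E\int_0^1H\,dt\ge\frac12$, such that $M(t)=\int_0^tH\,dB$ satisfies $|M(t)-M(s)|_\infty\le C\omega_*(t-s)$ for all $0\le s<t\le1$.
\end{prop}

\begin{proof}
Let $\gamma_k=3(2^{-k}\log(k+2))^{1/2}$. Let ${\mathcal K}_n$ be the set of predictable $H$ such that $0\le H\le1$, $\E\int_0^1H\,dt\ge\frac12$, and $|\int_IH\,dB|\le\gamma_k$ a.s.\ for every dyadic interval $I$ of length $2^{-k}$ with $k\le n$. These sets are nested, convex, closed and bounded in $L^2(\PP\times\Leb)$, so they are weakly compact.

To see that ${\mathcal K}_n$ is nonempty, start with $H=1$ and perform the following step for $k=n,n-1,\dots,0$ in turn. On each dyadic interval of length $2^{-k}$, replace $H$ by $0$ from the first time that $\int H\,dB$ has moved by $\gamma_k$ since the start of the interval. Then $\int H\,dB$ stays within $\gamma_k$ of its initial value on that interval. Later steps only stop the integral on this interval, so they preserve the bound. By the exponential martingale inequality~\cite[Exercise~IV.3.16]{RY}, a given interval is modified at step $k$ with probability at most $2\exp(-2^k\gamma_k^2/2)=2(k+2)^{-9/2}$. So the final process satisfies
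\[
\E\int_0^1(1-H)\,dt\le2\sum_{k\ge0}(k+2)^{-9/2}<\tfrac12,
\]
and it belongs to ${\mathcal K}_n$.

By compactness, there exists $H\in\bigcap_n{\mathcal K}_n$. Suppose that $2^{-m-1}<t-s\le2^{-m}$. Up to endpoints, $[s,t]$ is a disjoint union of dyadic intervals, with at most two of length $2^{-k}$ for each $k\ge m$. Hence $|M(t)-M(s)|\le2\sum_{k\ge m}\gamma_k\le C\omega_*(t-s)$ a.s.
\end{proof}

\begin{pfof}{Theorem~\ref{thm:mod}}
Let $(\Omega,\cF,\PP)$ be the Wiener space of continuous paths $x:(-\infty,0]\to\R$ with $x(0)=0$. Define $(\theta_tx)(u)=x(u-t)-x(-t)$ and $U_t\psi=\psi\circ\theta_t$. Apply Proposition~\ref{prop:slow} to $B(s)=x(s-1)-x(-1)$, and set $z_t=\tL_tM(1)$.

The $\sigma$-algebra $\theta_t^{-1}\cF$ is generated by the increments of $x$ before time $-t$. So $U_tz_t=M(\max\{1-t,0\})$. It follows that $z_t=0$ for $t\ge1$, and that
\[
|z_t|_\infty\le C,\qquad|z_t-U_hz_{t+h}|_\infty\le C\omega_*(h).
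\]
Define $\psi_t=\int_t^\infty z_s\,ds=\tL_t\psi_0$. Then $\psi_t=0$ for $t\ge1$, and $t\mapsto\psi_t$ is Lipschitz in $L^\infty$. Moreover,
\[
\psi_t-U_h\psi_t=\int_t^\infty(z_s-U_hz_{s+h})\,ds-U_h\int_t^{t+h}z_s\,ds.
\]
Hence there is a constant $A$ such that $|\psi_t-U_h\psi_t|_\infty\le A\omega_*(h)$ and $|\psi_t|_\infty\le A/2$ for all $t,h\ge0$.

Next we estimate the growth of $\int_0^tU_r\psi_0\,dr$. For $s\in[0,1]$, the function $z_s$ depends only on the increments of $x$ in $[s-1,0]$. So
\[
\E(z_sB(1))=\E(M(1-s)B(1-s))=\E\int_0^{1-s}H\,dr,
\]
and therefore $c=\E(\psi_0B(1))>0$. Let $Y=x(0)-x(-t-1)$. By independence of increments, $\E(Y\,U_r\psi_0)=c$ for all $r\in[0,t]$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:growth}
\Big|\int_0^tU_r\psi_0\,dr\Big|_2\ge ct\,(t+1)^{-1/2}.
\end{equation}

Let $\Gamma$ consist of the functions
\[
g_{t,r}=\frac1{A\omega_*(r)}\int_0^rU_u\psi_t\,du,\qquad t\in\Q\cap[0,1],\quad r\in\Q\cap(0,1].
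\]
They have mean zero, are bounded by $\frac12$, and are not all zero by~\eqref{eq:growth}. The map $(t,r)\mapsto g_{t,r}\in L^\infty$ extends continuously to $[0,1]^2$ with $g_{t,0}=0$, so $\Gamma$ is totally bounded. Condition~\eqref{eq:Gamma} holds because
\[
U_sg_{t,r}-g_{t,r}=\frac1{A\omega_*(r)}\int_0^sU_u(U_r\psi_t-\psi_t)\,du.
\]
Thus Proposition~\ref{prop:model} applies, and $D\le1$ on a set of full measure.

Now $|\psi_t-A\omega_*(r)r^{-1}g_{t,r}|_\infty\le A\omega_*(r)$. So for $x,y$ in a set of full measure and all rational $t\in[0,1]$, $r\in(0,1]$,
\[
|\psi_t(x)-\psi_t(y)|\le A\omega_*(r)\big(2+D(x,y)/r\big).
\]
Letting $r\to D(x,y)$ gives $|\psi_t(x)-\psi_t(y)|\le3A\omega_*(D(x,y))$. This extends to irrational $t$ by continuity in $L^\infty$. By Proposition~\ref{prop:model}(ii), $\psi_0=v\circ\pi$ for some $v\in C^{\omega_*}(\Lambda)$, and $(L_tv)\circ\pi=\psi_t$ with $[L_tv]_{\omega_*}\le3A$ for all $t$. In particular $L_tv=0$ for $t\ge1$. Finally, $|v_t|_2\to\infty$ by~\eqref{eq:growth}.
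\end{pfof}

\begin{thebibliography}{99}

\bibitem{BP88}
M.~T. Barlow and E.~A. Perkins. Brownian motion on the Sierpi\'nski gasket. \emph{Probab. Theory Related Fields} \textbf{79} (1988) 543--623.

\bibitem{Bowen75}
R.~Bowen. \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}. Lecture Notes in Math. \textbf{470}, Springer, 1975.

\bibitem{Dolgopyat98}
D.~Dolgopyat. On decay of correlations in Anosov flows. \emph{Ann. of Math.} \textbf{147} (1998) 357--390.

\bibitem{Feller}
W.~Feller. \emph{An Introduction to Probability Theory and its Applications, Vol.~II}. Second edition, Wiley, 1971.

\bibitem{Gordin69}
M.~I. Gordin. The central limit theorem for stationary processes. \emph{Soviet Math. Dokl.} \textbf{10} (1969) 1174--1176.

\bibitem{HY}
N.~Holden and Y.~Yuan. Regularity of the Schramm--Loewner evolution: up-to-constant variation and modulus of continuity. arXiv:2211.15609.

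\bibitem{JR}
O.~D. Jones and D.~A. Rolls. Looking for continuous local martingales with the crossing tree. arXiv:0911.5204.

\bibitem{KH}
A.~Katok and B.~Hasselblatt. \emph{Introduction to the Modern Theory of Dynamical Systems}. Cambridge Univ. Press, 1995.

\bibitem{Kechris}
A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{Lindvall}
T.~Lindvall. \emph{Lectures on the Coupling Method}. Wiley, 1992.

\bibitem{Liverani04}
C.~Liverani. On contact Anosov flows. \emph{Ann. of Math.} \textbf{159} (2004) 1275--1312.

\bibitem{MPT}
I.~Melbourne, N.~Paviato and D.~Terhesiu. Nonexistence of spectral gaps in H\"older spaces for continuous time dynamical systems. arXiv:2104.04608.

\bibitem{MPT2}
I.~Melbourne, N.~Paviato and D.~Terhesiu. Decay in norm of transfer operators for semiflows. arXiv:2102.00026.

\bibitem{Pollicott85}
M.~Pollicott. On the rate of mixing of Axiom~A flows. \emph{Invent. Math.} \textbf{81} (1985) 413--426.

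\bibitem{RY}
D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.

\bibitem{Taylor72}
S.~J. Taylor. Exact asymptotic estimates of Brownian path variation. \emph{Duke Math. J.} \textbf{39} (1972) 219--241.

\bibitem{Tsujii08}
M.~Tsujii. Decay of correlations in suspension semi-flows of angle-multiplying maps. \emph{Ergodic Theory Dynam. Systems} \textbf{28} (2008) 291--317.

\bibitem{Tsujii10}
M.~Tsujii. Quasi-compactness of transfer operators for contact Anosov flows. \emph{Nonlinearity} \textbf{23} (2010) 1495--1545.

\bibitem{Young98}
L.-S. Young. Statistical properties of dynamical systems with some hyperbolicity. \emph{Ann. of Math.} \textbf{147} (1998) 585--650.

\end{thebibliography}

\end{document}
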